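# A short proof of the hexagon splitting theorem for smooth Fano polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assarf and Nill proved that a smooth Fano $d$-polytope with $3d-k$ vertices is a direct sum of hexagons and a polytope of dimension at most $15k^2+37k+1$. We give a short proof from the definitions, which also lowers the bound to $12k$. A separate final section refines the count to the sharp bound $3k$ conjectured by Assarf, Joswig and Paffenholz, and determines the case of equality.

## 1. Introduction

A lattice polytope $P\subset\mathbb R^d$ is *smooth Fano* if $0$ is an interior point and the vertices of every facet form a basis of $\mathbb Z^d$. We allow a point as the case $d=0$. The *direct sum* of $Q$ and $Q'$ is $Q\oplus Q'=\operatorname{conv}(Q\times\{0\}\cup\{0\}\times Q')$. We write $\cong$ for lattice equivalence and
$$H=\operatorname{conv}\{\pm e_1,\ \pm e_2,\ \pm(e_1-e_2)\}$$
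for the smooth Fano hexagon. Throughout, **$P$ is a smooth Fano $d$-polytope with $3d-k$ vertices**.

### Known results

Casagrande [C2] proved that $k\ge0$, with equality only for $H^{\oplus d/2}$. He and Nill [HN] recently extended this, as a bound on the Picard number, to all Gorenstein toric Fano varieties. The case $k=1$ was classified by Øbro [Ø], and the case $k=2$ by Assarf, Joswig and Paffenholz [AJP]. For general $k$ there is the following result.

**Splitting Theorem** (Assarf–Nill [AN, Theorem 5]). *Let $d\ge 15k^2+37k+2$ and $f=\lfloor (d-15k^2-37k)/2\rfloor$. Then $P\cong Q\oplus H^{\oplus f}$, where $Q$ is a smooth Fano polytope of dimension $d-2f$.*

I know of no other proof of this theorem and of no improvement of its bound.

### What is new

The main purpose of this paper is a short proof of the following stronger statement.

**Theorem A.** *$P\cong Q\oplus H^{\oplus n}$ for some $n\ge0$ and some smooth Fano polytope $Q$ with $\dim Q\le 12k$.*

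This implies the Splitting Theorem. Indeed, $d-2n\le12k\le15k^2+37k$ gives $n\ge f$, and the surplus hexagons can be absorbed into $Q$.

The proof is complete at the end of Section 3 and uses no result from the literature. By comparison, the proof in [AN] imports lemmas from five earlier works and relies on the classifications for $k\le2$. Two observations replace its case analysis.

* The relevant vertices of level $-1$ occupy disjoint rectangles on small boards, so comparing areas counts them (Lemma 3).
* All vertices that could prevent a hexagon from splitting off satisfy one and the same inequality (Lemma 5). Summing it replaces the four separate estimates that conclude the proof in [AN]. The remark after that proof asks for such a unified estimate.

Section 4 is not needed for the Splitting Theorem. It shows that the same lemmas give the best possible bound. Let $B\subset\mathbb R^3$ be the convex hull of $H$, $e_3$ and $e_1-e_3$.

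**Theorem B.** *Theorem A holds with $3k$ in place of $12k$. If $P$ has no direct summand $H$ and $d=3k$, then $P\cong B^{\oplus k}$.*

As observed in [AJP], the polytopes $B^{\oplus k}$ show that $3k$ cannot be lowered. Theorem B proves [AJP, Conjecture 9] and its refinement [AN, Conjecture 11]. In geometric terms, a toric Fano $d$-fold with Picard number greater than $5d/3$ has the del Pezzo surface of degree six as a direct factor.

### Credit for ideas

Counting vertices by level is due to Casagrande [C2], and special facets to Øbro [Ø]. Lemma 1 is standard; see [N, Lemma 5.5] and [Ø]. Lemma 2 is an elementary case of Reid's description of extremal relations [R].

The first assertion of Lemma 3 is essentially in [Ø], and the fact that a cell of the board determines a vertex is used in [AN]. The map $\varphi$ comes from [AJP], and versions of Lemma 4 appear in [AJP] and [AN]. The facets in Lemma 5 reflect Casagrande's bundle theorem [C1], and some of them are used in [AN]. Everything needed is proved below.

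## 2. Adjacent facets

Let $V$ be the vertex set of $P$. We identify a facet $F$ with its set of vertices. The *level* $u_F(x)$ of a point $x$ is the sum of its coordinates in the basis $F$. A vertex outside $F$ has integer level less than $1$. So it has level at most $0$, and therefore has a negative coordinate.

For $e\in F$, exactly one other facet contains $F\setminus\{e\}$. It arises by replacing $e$ with a vertex $y$. We denote this facet by $F[e\to y]$ and call $y=\operatorname{opp}(F,e)$ an *opposite vertex* of $F$. In this section, $x_e$ is the $e$-coordinate of $x$ in the basis $F$.

**Lemma 1.** *Let $y=\operatorname{opp}(F,e)$. Then $y_e=-1$. Moreover, let $x$ be a vertex with $x_e<0$.*

*(a) If $x$ has level $0$, then $x=y$.*

*(b) If $x$ has level $-1$ and $x\ne y$, then $x_e=-1$ and $y$ has level $0$.*

*Proof.* Let $F'=F[e\to y]$. The form $u_{F'}-u_F$ vanishes on $F\setminus\{e\}$ and is negative at $e$. Hence $u_{F'}(x)=u_F(x)-cx_e$ for all $x$, with a constant $c>0$. Evaluating at $y$ gives $-cy_e=1-u_F(y)\ge1$. Since $F$ and $F'$ are lattice bases, $y_e=\pm1$. Thus $y_e=-1$ and $c=1-u_F(y)$.

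A vertex $x\neq y$ with $x_e<0$ is not in $F'$. So $u_{F'}(x)\le0$, that is,
$$u_F(x)\le(1-u_F(y))\,x_e .$$
This gives (a) and (b). ∎

A special case of (a) is the **pivot rule**:
$$a,b\in F\ \text{ and }\ b-a\in V\quad\Longrightarrow\quad \operatorname{opp}(F,a)=b-a .$$

**Lemma 2.** *Suppose that $y=\operatorname{opp}(F,e)$ has level $0$, and let $f\in F$ satisfy $y_f=0$. Then $\operatorname{opp}(F[e\to y],f)=\operatorname{opp}(F,f)$.*

*Proof.* Let $z=\operatorname{opp}(F,f)$. Since $y_f=0$, the vertex $y$ has the same expansion in the basis $F[f\to z]$ as in $F$. By Lemma 1(a), replacing $e$ with $y$ in $F[f\to z]$ gives a facet. This facet is also obtained by replacing $f$ with $z$ in $F[e\to y]$. ∎

## 3. Proof of Theorem A

Fix a facet $F=\{e_1,\dots,e_d\}$, for now arbitrary, and take coordinates and levels with respect to it. Put
$$h=u_F,\qquad o_i=\operatorname{opp}(F,e_i),\qquad F_i=F[e_i\to o_i],$$
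$$x^-=\{i:x_i<0\},\qquad x^+=\{i:x_i>0\}.$$
Let $Y=\{o_1,\dots,o_d\}$, and let $r(y)$ be the number of indices $i$ with $o_i=y$. By Lemma 1, every vertex $y$ of level $0$ lies in $Y$, we have $y^-=\{i:o_i=y\}$, and the negative coordinates of $y$ equal $-1$. Hence such a vertex satisfies
$$|y^+|\le|y^-|=r(y).$$

Let $Z=V\setminus(F\cup Y)$. It consists of a set $Z_1$ of vertices of level $-1$ and a set $Z_2$ of vertices of level at most $-2$.

Finally, let $I$ be the set of indices $i$ such that $-e_i\in V$ and $o_i=e_j-e_i$ for some $j$. For $i\in I$ we write $\varphi(i)=j$.

### Finding hexagons

**Lemma 3.** *For each $x\in Z_1$ there is a vertex $y$ of level $0$ with $x^-\subseteq y^-$; we say that $x$ belongs to $y$. At most $r(y)$ elements of $Z_1$ belong to a given $y$. If $x$ belongs to $y$ and $r(y)=1$, then $x=-e_i$ with $i\in I$.*

*Proof.* Take $i\in x^-$ and let $y=o_i$. By Lemma 1(b), $y$ has level $0$ and all negative coordinates of $x$ equal $-1$. The expansion
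$$x=y+\sum_{j\ne i}(x_j-y_j)e_j$$
shows that $x$ has level $0$ with respect to $F_i$. Let $J=\{j:x_j<y_j\}$. Lemma 1 applied to $F_i$ gives
$$x=\operatorname{opp}(F_i,e_j)\quad\text{and}\quad x_j=y_j-1\qquad\text{for all }j\in J. \tag{1}$$
For $j\in J$ we have $y_j=x_j+1\ge0$. If $y_j=0$, then Lemma 2 gives $x=o_j$, contrary to $x\in Z$. So $y_j\ge1$ and $x_j\ge0$ for all $j\in J$. Thus $J\subseteq y^+$, and $x^-$ is disjoint from $J$, which implies $x^-\subseteq y^-$. In particular, $y$ and $J$ do not depend on the choice of $i\in x^-$.

Let $r=r(y)$. The *board* $y^-\times y^+$ has at most $r^2$ cells. Label the cell $(i,j)$ with the vertex $\operatorname{opp}(F_i,e_j)$. By (1), every cell of the rectangle $x^-\times J$ has label $x$.

The coordinates of $x-y$ sum to $-1$. They equal $-1$ on $J$, are at least $1$ on $y^-\setminus x^-$, and are nonnegative elsewhere. With $a=|x^-|$, this gives $|J|\ge r+1-a$. Since $1\le a\le r$, the rectangle has at least $a(r+1-a)\ge r$ cells. So at most $r$ vertices belong to $y$.

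If $r=1$, then $x$ and $y$ have the single negative coordinate $x_i=y_i=-1$. Their levels force $x=-e_i$ and $y=e_j-e_i$ for some $j$. ∎

**Lemma 4.** *The map $\varphi$ is injective. If $j=\varphi(i)$ and $o_j$ has level $0$, then $i\in o_j^+$. In particular, if $i$ and $\varphi(i)$ both lie in $I$, then $\varphi(\varphi(i))=i$.*

*Proof.* Suppose that $\varphi(i)=\varphi(l)=j$ with $i\ne l$. By the pivot rule, $F_i[e_l\to o_l]$ is a facet. It contains $e_j$, $o_i$ and $o_l$. By the pivot rule again, its vertex opposite to $e_j$ equals both $o_i-e_j=-e_i$ and $o_l-e_j=-e_l$, a contradiction.

Now let $j=\varphi(i)$. The pivot rule gives the facet $F_i[e_j\to -e_i]$, whose level function is $h(x)-2x_i-x_j$. The vertex $o_j$ has $j$-th coordinate $-1$, so it is not in this facet. If $h(o_j)=0$, we get $-2(o_j)_i+1\le0$, so $i\in o_j^+$. ∎

### Splitting them off

Call a pair $\{i,j\}$ *hexagonal* if all six points
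$$e_i,\quad e_j,\quad e_j-e_i,\quad -e_i,\quad -e_j,\quad e_i-e_j \tag{2}$$
are vertices of $P$. They form the *hexagon* of the pair. The pivot rule gives $o_i=e_j-e_i$ and $o_j=e_i-e_j$, so distinct hexagonal pairs are disjoint. Let $G$ be the set of indices that lie in no hexagonal pair, and put
$$g(x)=\sum_{i\in G}x_i .$$
Let $R$ be the set of vertices that lie neither in $F$ nor in a hexagon. A vertex $x\in R$ *touches* the hexagon of $\{i,j\}$ if $(x_i,x_j)\ne(0,0)$. Let $t(x)$ be the number of hexagons that $x$ touches.

**Lemma 5.** *Every $x\in R$ satisfies $g(x)+t(x)\le0$.*

*Proof.* In the cyclic order (2), consecutive vertices $a,b$ are followed by $b-a$. So in any facet containing the edge $\{a,b\}$, the pivot rule lets us replace this edge by the next one. Starting from $F$, we see that $\{e_i:i\in G\}$, together with an arbitrary edge of each hexagon, is a facet. Call these facets the *rotations* of $F$.

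In each hexagon, choose an edge whose cone contains the component of $x$ in that coordinate plane. Let $F^x$ be the resulting rotation. In the basis $F^x$, the coordinate of $x$ at $e_i$ is still $x_i$ for $i\in G$. Its two coordinates at each chosen edge are nonnegative integers, and they are not both zero if $x$ touches that hexagon. Since $x\notin F^x$,
$$g(x)+t(x)\le u_{F^x}(x)\le0. \tag{3}$$
∎

Let $\tau$ be the number of hexagons touched by some vertex in $R$. For an untouched hexagon, all other vertices of $P$ have coordinates zero in its plane, so it is a direct summand. Hence
$$P\cong Q\oplus H^{\oplus n}\qquad\text{with}\qquad \dim Q=|G|+2\tau. \tag{4}$$
Here $Q$ is smooth Fano, because the facets of a direct sum are the unions of one facet from each summand.

### The count

Let $s$ be the sum of all vertices of $P$. Now choose $F$ to be a *special* facet, that is, one whose cone contains $s$. Then $s_i\ge0$ for all $i$. Put
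$$\alpha=d-|Y|=\sum_{y\in Y}(r(y)-1),\qquad \beta=d-|Z|,\qquad\text{so that}\qquad \alpha+\beta=k .$$
Summing the levels of all vertices gives
$$0\le h(s)\le d-|Z|-|Z_2|=\beta-|Z_2| .$$
Hence $|Z_1|=d-\beta-|Z_2|\ge d-2\beta$.

By Lemma 3, at most $\sum_{r(y)\ge2}r(y)\le2\alpha$ elements of $Z_1$ belong to a vertex $y$ with $r(y)\ge2$. All the others have the form $-e_i$ with $i\in I$. So $|I|\ge d-2k$.

Thus at most $2k$ indices lie outside $I$. As $\varphi$ is injective, at most $2k$ indices $i\in I$ have $\varphi(i)\notin I$. For every remaining index $i$, the pair $\{i,\varphi(i)\}$ is hexagonal by Lemma 4. Therefore $|G|\le4k$.

Finally, $g$ vanishes on the hexagons, so Lemma 5 gives
$$0\le g(s)=|G|+\sum_{x\in R}g(x)\le|G|-\sum_{x\in R}t(x)\le|G|-\tau .$$
By (4), $\dim Q\le3|G|\le12k$. **This proves Theorem A, and with it the Splitting Theorem.** ∎

## 4. Supplement: the sharp bound

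We keep all notation. Among the special facets, choose $F$ so that $|F\cap(-V)|$ is as large as possible. Put
$$\delta=\sum_{y\in Y}|h(y)|,\qquad Z'=Z\cap R,\qquad Z_1'=Z_1\cap R .$$
Summing levels as before, but keeping the contribution of $Y$, gives
$$h(s)+\delta+|Z_2|\le\beta. \tag{5}$$
The hexagon (2) meets $Z$ exactly in $-e_i$ and $-e_j$, which have level $-1$. So $|Z'|=|Z|-(d-|G|)$, that is,
$$|G|=\beta+|Z'|=\beta+|Z_1'|+|Z_2|. \tag{6}$$

**Lemma 6.** $2\tau\le\beta+h(s)-2g(s)$.

*Proof.* By Lemma 2, a pivot inside a hexagon does not change the vertex opposite to $e_i$ for $i\in G$. So the opposite vertices of any rotation are the $o_i$ with $i\in G$, together with two vertices of each hexagon.

In particular, a vertex $x\in Z'$ is not an opposite vertex of $F^x$. By Lemma 1(a), inequality (3) improves to
$$g(x)+t(x)\le u_{F^x}(x)\le-1\qquad(x\in Z'). \tag{7}$$
Sum (3) over $R\setminus Z'$ and (7) over $Z'$. By (6), this gives
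$$\sum_{x\in R}t(x)\le|G|-g(s)-|Z'|=\beta-g(s).$$

The six vertices of a hexagon sum to zero. So if the hexagon of $\{i,j\}$ is touched by exactly one vertex, then $(s_i,s_j)\neq(0,0)$, and hence $s_i+s_j\ge1$. There are at most $h(s)-g(s)$ such hexagons. Therefore $2\tau\le\sum_{x\in R}t(x)+h(s)-g(s)$, and the lemma follows. ∎

**Lemma 7.** $|Z_1'|\le2\alpha+\delta+g(s)$.

*Proof.* We charge each $x\in Z_1'$ to an element of $Y$. If $x$ belongs to a vertex $y$ with $r(y)\ge2$, charge it to $y$. This is a charge of the *first kind*. Otherwise $x=-e_i$ with $i\in I\cap G$, and we charge it to $o_{\varphi(i)}$. This is a charge of the *second kind*.

Fix $y\in Y$ and let $r=r(y)$. Suppose that $y$ receives $p$ charges of the first kind and $q$ of the second. Since $\varphi$ is injective, $q\le r$.

*Case 1: $h(y)<0$.* Then $p=0$ and $q\le r\le2(r-1)+|h(y)|$.

*Case 2: $h(y)=0$ and $r=1$.* Then $p=0$ and $q\le1$. Suppose that $-e_i$ is charged to $y=o_j$, where $j=\varphi(i)$. Lemma 4 gives $y=e_i-e_j$. Since $\{i,j\}$ is not hexagonal, $-e_j\notin V$, and so $j\in G$.

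If $s_j=0$, then $F_j$ is also special. It has more elements in $-V$ than $F$ does, because $-y=o_i\in V$. This contradicts the choice of $F$, so $s_j\ge1$. Hence all vertices $y$ in this case together receive at most $g(s)$ charges.

*Case 3: $h(y)=0$ and $r\ge2$.* We show that $p+q\le r$, which is at most $2(r-1)$. Use the labelled board $y^-\times y^+$ from Lemma 3. Each charge of the first kind is the label of a rectangle with at least $r$ cells.

Let $-e_i$ be a charge of the second kind. Then $\varphi(i)\in y^-$, and $i\in y^+$ by Lemma 4. For $l\in y^-\setminus\{\varphi(i)\}$, the facet $F_l$ contains $e_i$ and $e_{\varphi(i)}$. By the pivot rule, the cell $(l,i)$ has label $o_i\notin Z$. So these $r-1$ cells of column $i$ lie in none of the rectangles. Thus
$$pr+q(r-1)\le r^2 .$$
If $q<r$, this gives $(p+q)r<r^2+r$, so $p+q\le r$. If $q=r$, only the cells $(\varphi(i),i)$ remain available. They lie in distinct rows and columns, so they contain no rectangle with two or more cells. Hence $p=0$.

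Summing over $y\in Y$ proves the lemma. ∎

**Proof of Theorem B.** By (4), (6), Lemmas 6 and 7, and finally (5),
$$\begin{aligned}
\dim Q&=\beta+|Z_1'|+|Z_2|+2\tau\\
&\le2\alpha+2\beta+\bigl(h(s)+\delta+|Z_2|\bigr)-g(s)\\
&\le3k-\alpha-g(s)\ \le\ 3k .
\end{aligned}$$

Now suppose that $P$ has no summand $H$ and that $d=3k$. Then every hexagon is touched and equality holds throughout. In particular $\alpha=g(s)=0$. Equality in Lemma 6 forces equality in (3) on $R\setminus Z'=\{o_j:j\in G\}$, and in (7) on $Z'$.

Since $\alpha=0$, the $d$ opposite vertices of $F$ are distinct. By the description in the proof of Lemma 6, the same holds for every rotation. For $j\in G$, the vertex $o_j$ has level $0$ with respect to $F^{o_j}$. It follows that
$$o_j=v_j-e_j\qquad\text{for some }v_j\in F^{o_j}.$$

We claim that $Z'$ is empty. A vertex $x\in Z'$ has level $-1$ with respect to $F^x$, so Lemma 3 applied to $F^x$ gives $-x\in F^x$. As $x$ lies in no hexagon, $x=-e_i$ with $i\in G$. Then $x\in Z_1$, and Lemma 3 applied to $F$ gives $i\in I$.

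Let $j=\varphi(i)$. Since $\varphi$ is injective and permutes the indices outside $G$, we have $j\in G$. Lemma 4 applied to $F^{o_j}$ now gives $v_j=e_i$. So $x$ is a charge as in Case 2 above, and $s_j\ge1$. This contradicts $g(s)=0$ and proves the claim.

By (6), $|G|=\beta=k$. So there are $(d-k)/2=k$ hexagons, and $R$ consists of the $k$ vertices $v_j-e_j$. Each of these touches at most one hexagon, and every hexagon is touched. Hence each hexagon contains exactly one $v_j$. That hexagon, together with $e_j$ and $v_j-e_j$, spans a copy of $B$, since the lattice automorphisms of $H$ are transitive on its vertices. Therefore $P\cong B^{\oplus k}$. ∎

## References

[AJP] B. Assarf, M. Joswig, A. Paffenholz, *Smooth Fano polytopes with many vertices*, Discrete Comput. Geom. 52 (2014), 153–194. arXiv:1209.3186.

[AN] B. Assarf, B. Nill, *A bound for the splitting of smooth Fano polytopes with many vertices*, J. Algebraic Combin. 43 (2016), 153–172. Statement numbers refer to arXiv:1409.7303.

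[C1] C. Casagrande, *Toric Fano varieties and birational morphisms*, Int. Math. Res. Not. 2003, 1473–1505. arXiv:math/0112007.

[C2] C. Casagrande, *The number of vertices of a Fano polytope*, Ann. Inst. Fourier 56 (2006), 121–130. arXiv:math/0411073.

[HN] Z. He, B. Nill, *Gorenstein toric Fano $d$-varieties have Picard ranks at most $2d$*, preprint (2026). arXiv:2611.21074.

[N] B. Nill, *Gorenstein toric Fano varieties*, Manuscripta Math. 116 (2005), 183–210. arXiv:math/0405448.

[Ø] M. Øbro, *Classification of terminal simplicial reflexive $d$-polytopes with $3d-1$ vertices*, Manuscripta Math. 125 (2008), 69–79. arXiv:math/0703416.

[R] M. Reid, *Decomposition of toric morphisms*, in: Arithmetic and Geometry II, Progr. Math. 36, Birkhäuser, 1983, 395–418.
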